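\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\E{\mathcal E}
\def\P{\mathcal P}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\O{\mathcal O}
\def\Q{\mathcal Q}
\def\la{\langle}
\def\ra{\rangle}
\def\tr{\operatorname{tr}}
\def\inte{\operatorname{int}}
\def\rng{\operatorname{rng}}
\def\spn{\operatorname{span}}

\begin{document}
\title[Coexistency preservers]{Coexistency preservers on the effects of von Neumann algebras and of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We describe all surjections between the effect algebras of two arbitrary von Neumann algebras which preserve coexistency in both directions. Up to an unavoidable ambiguity, they are Jordan $*$-isomorphisms. For self-maps of the effect algebra of a finite-dimensional Hilbert space we reach the same conclusion without assuming surjectivity, injectivity or continuity.
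\end{abstract}
\maketitle

\section{Introduction and statement of the results}

In Ludwig's formulation of quantum mechanics \cite{Ludwig}, a yes-no measurement is represented by an effect. If the system is described by a von Neumann algebra $M$, the effects form the interval $\E(M)=\{a\in M: 0\le a\le 1\}$. We write $a^\perp=1-a$. Two effects $a,b$ can be measured together when they are \emph{coexistent}, $a\sim b$, which means that
\[
a=x+c,\qquad b=y+c,\qquad x+y+c\le 1
\]
for some $x,y,c\in\E(M)$. A map $\phi$ between effect algebras \emph{preserves coexistency} if $a\sim b\Longleftrightarrow\phi(a)\sim\phi(b)$ for all $a,b$.

Moln\'ar \cite[Theorem 1]{Molnar} proved that, for $\dim H\ge3$, a bijection of $\E(B(H))$ which preserves coexistency and is an order automorphism has the form $a\mapsto UaU^*$ with $U$ unitary or antiunitary. He closed his paper by asking for an extension to von Neumann algebras. Two stronger results for $B(H)$ have appeared since. Geh\'er and \v Semrl \cite{GS} removed the order: if $\dim H\ge 2$, a bijection preserving coexistency sends scalars to scalars and every other effect $a$ to $UaU^*$ or $Ua^\perp U^*$. Mori and \v Semrl \cite{MS} showed that in finite dimensions bijectivity can be replaced by continuity. For general von Neumann algebras, the order isomorphisms of effect algebras were studied by Mori \cite{Mori}, but we know of no corresponding result on coexistency.

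We first explain what coexistency cannot see. Put $a^\sim=\{b: b\sim a\}$ and write $a\approx b$ if $a^\sim=b^\sim$. We shall see in Lemma~\ref{L:twins} that $a\approx b$ holds exactly when $M$ splits into three direct summands such that $b=a$ on the first, $b=a^\perp$ on the second, and both $a$ and $b$ are central on the third. For $B(H)$ this is \cite[Theorem 1.1]{GS}. In particular, abelian summands are invisible. Let $z_M$ be the central projection for which $Mz_M^\perp$ is the largest abelian direct summand of $M$. Our first theorem says that there is no other loss of information.

\begin{theorem}\label{T:vN}
Let $M,N$ be arbitrary von Neumann algebras. A surjective map $\phi:\E(M)\to\E(N)$ preserves coexistency if and only if there is a Jordan $*$-isomorphism $J:Mz_M\to Nz_N$ such that
\[
\phi(a)\approx J(az_M)\qquad(a\in\E(M)).
\]
\end{theorem}

No assumption is made on the type, the center or the predual, and summands of type I$_2$ are allowed. For factors the conclusion reads $\phi(a)\in\{J(a),J(a)^\perp\}$ for non-scalar $a$. Adding the order removes the ambiguity and gives the extension of \cite[Theorem 1]{Molnar} that was asked for.

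\begin{theorem}\label{T:order}
Let $M,N$ be von Neumann algebras without abelian direct summands. Every order isomorphism $\phi:\E(M)\to\E(N)$ which preserves coexistency is the restriction of a Jordan $*$-isomorphism of $M$ onto $N$.
\end{theorem}

Surjectivity cannot be omitted from Theorem~\ref{T:vN}, even for continuous self-maps of $\E(B(H))$, when $H$ is infinite-dimensional \cite{MS}. In finite dimensions the situation is different. Write $\E_n=\E(M_n(\mathbb C))$. Our third theorem shows that neither the bijectivity assumed in \cite{GS} nor the continuity assumed in \cite{MS} is needed there.

\begin{theorem}\label{T:matrix}
Let $n\ge2$ and let $\phi:\E_n\to\E_n$ be any map which preserves coexistency. Then $\phi$ sends scalars to scalars, and there is a unitary or antiunitary operator $U$ such that
\[
\phi(a)\in\{UaU^*,\,Ua^\perp U^*\}
\]
for every non-scalar $a\in\E_n$. Conversely, every such map preserves coexistency.
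\end{theorem}

Several ideas below come from earlier work. Testing effects against rank-one effects goes back to Busch and Gudder \cite{BG} and to \cite{Molnar}. From \cite{GS} we take the function $F_a$, the two-dimensional invariants $X,Y$ (whose reciprocals occur there), and the plan of recognizing projections through inclusions among the sets $a^\sim$ before passing to two-dimensional blocks. The use of Dye's theorem to recover a Jordan structure from commutativity has a precedent in \cite{DH}. Comparing the dimensions of the sets $a^\sim$ with the help of invariance of domain is an idea of \cite{MS}. Automatic continuity was proved for order embeddings of matrix domains in \cite{MS2}; our argument for coexistency rests instead on counting sign patterns and on Baire's theorem.

\section{Proofs}

We use standard facts on von Neumann algebras as in \cite{KR}. The center of the algebra at hand is denoted by $Z$, and $z(x)$ is the central support of $x$. Recall that $xMy=0$ if and only if $z(x)z(y)=0$. For an effect $a$ put $s(a)=\sup_{x\in M}z([a,x])$. This is the least central projection $s$ for which $as^\perp$ is central. Every central projection below $z_M$ equals $s(p)=z(p)z(p^\perp)$ for some projection $p$.

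The definition of coexistency and Douglas factorization give
\begin{equation}\label{E:sim}
\begin{split}
a^\sim&=[0,a]+[0,a^\perp]\\
&=\{a^{1/2}xa^{1/2}+(a^\perp)^{1/2}y(a^\perp)^{1/2}: x,y\in\E(M)\}.
\end{split}
\end{equation}
Hence $a^\sim$ is weakly compact, convex (also with central coefficients), closed under $\perp$, and contains all effects commuting with $a$. If $p$ is a projection, $p^\sim$ is exactly the set of effects commuting with $p$. Thus $a^\sim=\E(M)$ if and only if $a$ is central. Coexistency can be checked on each direct summand separately. It is also unchanged on passing to a subalgebra which is the range of a conditional expectation.

We write $b\preceq a$ if $a^\sim\subset b^\sim$. For example, $ta\preceq a$ for every central effect $t$. If $b\preceq a$, then $b$ commutes with every projection commuting with $a$, hence with every element of $M$ commuting with $a$, and $s(b)\le s(a)$. For a projection $p$, the relation $b\preceq p$ therefore implies $b\in Zp+Zp^\perp$.

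Let $H_n$ be the real space of Hermitian $n\times n$ matrices, $n\ge2$. Let $\E_n^\circ$ be the interior of $\E_n$ in $H_n$, and $\P_n$ the manifold of rank-one projections. Since $\P_n$ is connected and real analytic, each of its nonempty open subsets spans $H_n$. For $a\in\E_n$ and $q\in\P_n$, \eqref{E:sim} shows that
\[
F_a(q):=\max\{r\in[0,1]: rq\sim a\}=\Lambda(a,q)+\Lambda(a^\perp,q),
\]
where $\Lambda(a,q)=\max\{r: rq\le a\}$. If the unit vector $\xi$ spans $\rng q$, then $\Lambda(a,q)=\la a^{-1}\xi,\xi\ra^{-1}$ for invertible $a$, and $\Lambda(a,q)=0$ if $\xi\notin\rng a$ \cite{BG}.

Let $a=\alpha p+\beta p^\perp\in\E_2$ with $p\in\P_2$ and $\alpha\neq\beta$, and suppose that $c=\tr pq\in(0,1)$. A direct computation gives $F_a(q)<1$ and
\begin{equation}\label{E:XY}
\frac{F_a(q)}{1-F_a(q)}=\frac Xc+\frac Y{1-c},\qquad
X=\frac{\alpha(1-\alpha)}{(\alpha-\beta)^2},\quad Y=\frac{\beta(1-\beta)}{(\alpha-\beta)^2}.
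\end{equation}
The pair $(X,Y)$ determines $(\alpha,\beta)$ up to the change $(\alpha,\beta)\mapsto(1-\alpha,1-\beta)$, because
\[
X-Y=\frac{1-\alpha-\beta}{\alpha-\beta},\qquad \frac1{(\alpha-\beta)^{2}}=(X-Y)^2+2(X+Y)+1.
\]
Put $\sigma(x)=e^x/(1+e^x)$. Working in the plane spanned by their ranges, we get from \eqref{E:XY} that for noncommuting $p,q\in\P_n$
\begin{equation}\label{E:rk1}
\begin{split}
\sigma(x)p\sim\sigma(y)q&\iff\sigma(x)p^\perp\sim\sigma(y)q^\perp\iff x+y+\log\tr pq\le0,\\
\sigma(x)p\sim\sigma(y)q^\perp&\iff x+y+\log(1-\tr pq)\le0.
\end{split}
\end{equation}

We start with four lemmas in which no preserver appears.

\begin{lemma}\label{L:F}
Let $a\in\E_n^\circ$ be non-scalar.
\begin{itemize}
\item[(i)] If $b\in\E_n$ and $F_b=F_a$ on a dense subset of a nonempty open subset of $\P_n$, then $b\in\{a,a^\perp\}$.
\item[(ii)] The differentials at $a$ of the functions $b\mapsto F_b(q)$, $q\in\P_n$, span the dual of $H_n$.
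\end{itemize}
\end{lemma}

\begin{proof}
The forms $A(\xi)=\la a^{-1}\xi,\xi\ra$ and $A'(\xi)=\la(a^\perp)^{-1}\xi,\xi\ra$ are positive definite, hence irreducible as real polynomials in $2n$ variables. They are not proportional. In (i), we obtain an identity of rational functions between $1/A+1/A'$ and a sum of at most two terms $1/B$, one for each invertible member of the pair $b,b^\perp$. Comparison of the poles shows that there are two terms, and that the forms $B$ are positive multiples of $A$ and $A'$. As $1/A$ and $1/A'$ are linearly independent, the multiples are $1$.

In (ii), if $h\in H_n$ is killed by all the differentials, then $A_1A'^2=A_1'A^2$, where $A_1(\xi)=\la a^{-1}ha^{-1}\xi,\xi\ra$ and $A_1'$ is defined likewise from $a^\perp$. So $A^2$ divides the quadratic form $A_1$, and $h=0$.
\end{proof}

\begin{lemma}\label{L:affine}
\begin{itemize}
\item[(i)] Let $A,B\in B(H)$ be self-adjoint. If $\la\xi,\eta\ra=\la A\xi,\eta\ra=0$ always implies $\la B\xi,\eta\ra=0$, then $B\in\spn\{1,A\}$.
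\item[(ii)] If $b\preceq a$ in $\E(M)$ and $x\in M$ commutes with $b$, then $s(b)z([a,x])=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $B\xi\in\spn\{\xi,A\xi\}$ for all $\xi$, and so $B\in\{A\}''$. We may assume that some $\xi_1\neq 0$ is not an eigenvector of $A$. Choose $T=B-\alpha-\beta A$ with $T\xi_1=0$, and let $e$ be the least projection in $\{A\}''$ fixing $\xi_1$. Then $Te=0$. Given $\xi_2$, there are $\alpha',\beta'$ such that $B-\alpha'-\beta'A$ kills $\xi_1+e^\perp\xi_2$. Applying $e$ we find $\alpha'=\alpha$ and $\beta'=\beta$. Thus $T\xi_2=Te^\perp\xi_2=0$.

(ii) Let $\pi$ be an irreducible representation of the C$^*$-algebra $M$ on a space $H$, and put $A=\pi(a)$, $B=\pi(b)$. By \eqref{E:sim} and Kaplansky's density theorem, $\pi(a^\sim)$ is weakly dense in the set $A^\sim$ computed in $B(H)$. Hence $A^\sim\subset B^\sim$.

Suppose $\la\xi,\eta\ra=\la A\xi,\eta\ra=0$. Let $P,Q$ be the projections onto $\mathbb CA^{1/2}\xi$ and $\mathbb C(A^\perp)^{1/2}\xi$, and put
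\[
C=A^{1/2}PA^{1/2}+(A^\perp)^{1/2}Q(A^\perp)^{1/2}.
\]
Then $C\sim A$, $C\xi=\xi$ and $C\eta=0$. As $C\sim B$, we have $B=B_1+B_2$ with $0\le B_1\le C$ and $0\le B_2\le C^\perp$, whence $\la B\xi,\eta\ra=0$. By (i), either $B$ is scalar or $A\in\spn\{1,B\}$. In both cases $\pi$ annihilates $[b,y]M[a,x]$ for every $y\in M$. Irreducible representations separate points, and the assertion follows.
\end{proof}

\begin{lemma}\label{L:twins}
For $a,b\in\E(M)$ the following are equivalent.
\begin{itemize}
\item[(i)] $a\approx b$.
\item[(ii)] $rq\sim a\Longleftrightarrow rq\sim b$ for all projections $q\in M$ and all $r\in[0,1]$.
\item[(iii)] $s(a)=s(b)$, and $bs(a)=az+a^\perp(s(a)-z)$ for some central projection $z\le s(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
Only (ii)$\Rightarrow$(iii) needs proof. Taking $r=1$ we see that $a$ and $b$ have the same commutant in $M$. So they commute and $s(a)=s(b)$.

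Let $\pi$ be an irreducible representation, and let $(\alpha_1,\beta_1)\neq(\alpha_2,\beta_2)$ be points of the joint spectrum of $\pi(a),\pi(b)$. For small $\epsilon>0$, let $P_i\in M$ be the joint spectral projection of $a,b$ for the open $\epsilon$-square around $(\alpha_i,\beta_i)$. Then $\pi(P_i)\ne0$, so $P_1MP_2\ne0$. Thus there are nonzero equivalent projections $e_i\le P_i$. They are the diagonal matrix units of a copy of $M_2(\mathbb C)$ with unit $e=e_1+e_2$.

Fix $c\in(0,1)$ and a rank-one projection $q$ of this copy with diagonal $(c,1-c)$. Put $L(u,v)=(c/u+(1-c)/v)^{-1}$, extended continuously by $0$ when $uv=0$. We have
\[
a\ge(\alpha_1-\epsilon)_+e_1+(\alpha_2-\epsilon)_+e_2\ge L\bigl((\alpha_1-\epsilon)_+,(\alpha_2-\epsilon)_+\bigr)q.
\]
On the other hand, suppose that $0\le x=qxq\le a$. Then $x\le eae\le\delta$, where $\delta=(\alpha_1+\epsilon)e_1+(\alpha_2+\epsilon)e_2$. So $x^{1/2}\delta^{-1}x^{1/2}\le1$, with the inverse taken in $eMe$, and this says that $x\le L(\alpha_1+\epsilon,\alpha_2+\epsilon)q$. The same estimates hold for $a^\perp$. By \eqref{E:sim}, $\max\{r:rq\sim a\}$ therefore tends to $L(\alpha_1,\alpha_2)+L(1-\alpha_1,1-\alpha_2)$ as $\epsilon\to0$.

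By (ii), this limit equals the corresponding expression in $\beta_1,\beta_2$, for every $c$. Since the two points are distinct, \eqref{E:XY} gives $(\beta_1,\beta_2)=(\alpha_1,\alpha_2)$ or $(\beta_1,\beta_2)=(1-\alpha_1,1-\alpha_2)$. So the joint spectrum is a single point, or lies on the line $\beta=\alpha$, or lies on the line $\beta=1-\alpha$. Consequently every irreducible $\pi$ annihilates $[a,x]M(a-b)M(a^\perp-b)$, for all $x\in M$. This means that $s(a)z(a-b)z(a^\perp-b)=0$, which gives (iii).
\end{proof}

The next lemma is the source of rigidity in both Theorem~\ref{T:vN} and Theorem~\ref{T:matrix}.

\begin{lemma}\label{L:rigid}
Let $\O\subset\P_n$ be a nonempty connected open set with no two orthogonal members, and let $\Q$ be dense in $\O$. Let $g:\Q\to\P_n$ and $G_p:\mathbb Q\to\mathbb R$ $(p\in\Q)$ be maps. Suppose that for all distinct $p,q\in\Q$ we have $0<\tr g(p)g(q)<1$ and
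\[
x+y+\log\tr pq\le0\iff G_p(x)+G_q(y)+\log\tr g(p)g(q)\le0
\]
for $x,y\in\mathbb Q$. Then $G_p(x)=x$ for all $p,x$, and there is a unitary or antiunitary $U$ such that $g(p)=UpU^*$ on $\Q$.
\end{lemma}

\begin{proof}
Write $\ell(p,q)=\log\tr pq$ and $\ell'(p,q)=\log\tr g(p)g(q)$. The hypothesis makes each $G_p$ strictly increasing, so it has one-sided limits at all real points. Approximating by rational pairs on either side of the line $x+y+\ell(p,q)=0$, we find that on this line
\begin{equation}\label{E:line}
G_p(x+)+G_q(y-)+\ell'(p,q)=0.
\end{equation}
Put $K_p(x)=G_p(x+)$ and fix $p\ne p'$. By \eqref{E:line}, $K_{p'}(x+h)-K_p(x)$ is independent of $x$ whenever $h=\ell(p,q)-\ell(p',q)$ with $q\in\Q\setminus\{p,p'\}$. These numbers $h$ are dense in an interval, because $\tr pq/\tr p'q$ is not constant on $\O$. Hence $K_{p'}(x+t)-K_{p'}(x)$ is independent of $x$ for all $t$ in a dense subgroup of $\mathbb R$. A monotone function with this property is affine. It follows that $G_p(x)=\kappa x-\log w_p$, where $w_p>0$ and $\kappa>0$ does not depend on $p$. Now \eqref{E:line} reads
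\[
\tr g(p)g(q)=w_pw_q(\tr pq)^\kappa\qquad(p\ne q).
\]

For each $p\in\O$ choose distinct $q_j\in\Q$ tending to $p$ such that $g(q_j)$ converges, say to $\hat g(p)$. Then $w_{q_i}w_{q_j}\to1$ as $i,j\to\infty$ with $i\neq j$, and so $w_{q_j}\to1$. Therefore
\begin{equation}\label{E:hat}
\tr\hat g(p)g(q)=w_q(\tr pq)^\kappa,\qquad\tr\hat g(p)\hat g(p')=(\tr pp')^\kappa
\end{equation}
for $p,p'\in\O$ and $q\in\Q$. Thus $\hat g$ is continuous and injective, and it is open by invariance of domain. In the metric $\arccos\sqrt{\tr pp'}$ it changes a distance $\vartheta$ into
\[
\arccos(\cos^\kappa\vartheta)=\sqrt\kappa\,\vartheta\Bigl(1+\frac{1-\kappa}{12}\vartheta^2+O(\vartheta^4)\Bigr).
\]
The triangle inequality for the images of three equally spaced points on a short geodesic gives $\kappa\ge1$. The same argument for $\hat g^{-1}$ gives $\kappa\le1$.

So $\hat g$ preserves the inner product $\tr pp'$ and extends to a linear isometry of $H_n$. By analyticity this isometry maps $\P_n$ into itself, and Wigner's theorem yields $\hat g(p)=UpU^*$. Since $\O$ spans $H_n$, the first formula in \eqref{E:hat} gives $g(q)=w_qUqU^*$. Hence $w_q=1$.
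\end{proof}

We turn to maps. Call $\phi:\E(M)\to\E(N)$ an \emph{equivalence} if it preserves coexistency and its range meets every $\approx$-class. An equivalence induces a bijection of the $\approx$-classes which preserves $\sim$ and $\preceq$ in both directions, and it has an inverse equivalence modulo $\approx$. We shall prove Theorem~\ref{T:vN} for equivalences.

Let $\A\subset M$ and $\B\subset N$ be von Neumann subalgebras containing the centers. We say that $\phi$ \emph{carries} $\A$ onto $\B$ if $a\in\A\Longleftrightarrow\phi(a)\in\B$ for all effects $a$. By Lemma~\ref{L:twins}, $\E(\B)$ is a union of $\approx$-classes. So if, in addition, both subalgebras are ranges of conditional expectations, then $\phi$ restricts to an equivalence $\E(\A)\to\E(\B)$.

\begin{lemma}\label{L:proj}
An equivalence maps the $\approx$-classes of projections onto the $\approx$-classes of projections, and it preserves commutativity in both directions.
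\end{lemma}

\begin{proof}
Let $D(a)$ be the set of all effects $c$ with the following property: for every non-central $c'\preceq c$ there is a non-central $c''\preceq c'$ with $c''\sim a$. Clearly $a^\sim\subset D(a)$. We show that equality holds if and only if $a\approx p$ for some projection $p$. As this condition is expressed through coexistency alone, the first assertion will follow.

Let $p$ be a projection, and suppose that $c\in D(p)$ and $w=z([c,p])\ne0$. Take $c'=cw$. If $c''\preceq c'$ and $c''\sim p$, then $s(c'')\le w$, whereas $s(c'')w=0$ by Lemma~\ref{L:affine}(ii). So $c''$ is central, a contradiction. Thus $D(p)=p^\sim$.

Conversely, let $D(a)=a^\sim$ and let $e$ be the spectral projection of $a$ for $[1/2,1]$. If $c\sim e$ and $c'\preceq c$, then $c'$ commutes with $e$, and
\[
c'/2=c'e/2+c'e^\perp/2\in[0,a]+[0,a^\perp].
\]
Hence $e^\sim\subset D(a)=a^\sim$. So $a=\alpha e+\beta e^\perp$ with central $\alpha,\beta$, and we may take $0\le\beta\le1/2\le\alpha\le1$. Suppose that $as(a)\ne es(a)$. Then there are $\epsilon>0$ and a nonzero central projection $w\le s(a)$ such that $a^\perp\ge\epsilon w$ or $a\ge\epsilon w$. In either case $\epsilon c\sim a$ for all $c\in\E(Mw)$. Taking $c''=\epsilon c'w$ in the definition, we get $\E(Mw)\subset D(a)=a^\sim$. So $aw$ is central, contrary to $0\ne w\le s(a)$. Therefore $a\approx e$.

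Finally, by the spectral theorem, $a$ and $b$ commute if and only if $b$ is coexistent with every projection that is coexistent with all projections in $a^\sim$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{L:center}
For every equivalence $\phi:\E(M)\to\E(N)$ there is a Boolean isomorphism $\theta$ between the central projections of $Mz_M$ and those of $Nz_N$ such that
\[
s(\phi(a))=\theta(s(a)),\qquad\phi(az)\approx\phi(a)\theta(z)
\]
for all effects $a$ and central projections $z\le z_M$. Moreover, $Mz$ is of type {\rm I}$_2$ if and only if $N\theta(z)$ is.
\end{lemma}

\begin{proof}
We claim that $s(a)s(b)\ne0$ if and only if there is a non-central effect $c$ such that no non-central $c'\preceq c$ commutes with $a$ or with $b$. If $s(a)s(b)=0$ and $c$ is non-central, then $cs(a)$ commutes with $b$, $cs(a)^\perp$ commutes with $a$, and one of the two is non-central. If $s(a)s(b)\ne0$, choose effects $x_1,x_2$ with $z([x_1,a])z([x_2,b])\ne0$. For one of the effects $x=x_1,\ x_2,\ (x_1+x_2)/2$ we then have $w=z([x,a])z([x,b])\ne0$. By Lemma~\ref{L:affine}(ii), $c=xw$ has the required property.

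So $\phi$ preserves the relation $s(a)s(b)=0$ in both directions, and hence also the relation $s(a)\le s(b)$. This defines $\theta$. The second formula holds because $az$ is, up to $\approx$, the $\preceq$-largest effect $b$ with $b\preceq a$ and $s(b)\le z$.

For $0\neq z\le z_M$, the algebra $Mz$ is of type I$_2$ if and only if the following holds: whenever $s(a)=z$, any two effects $b,c$ which commute with $a$ and satisfy $s(b),s(c)\le z$ commute with each other. (For sufficiency take for $a$ a projection $p\le z$; then $p$ and $z-p$ are abelian.) This condition is preserved by $\phi$.
\end{proof}

In particular, $\phi$ induces an equivalence $\E(Mz)\to\E(N\theta(z))$ for every central projection $z\le z_M$, and such summands may be treated separately.

\begin{lemma}\label{L:I2}
If $M,N$ are of type {\rm I}$_2$ and $\phi:\E(M)\to\E(N)$ is an equivalence, then $\phi(a)\approx J(a)$ for some Jordan $*$-isomorphism $J$ and all effects $a$.
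\end{lemma}

\begin{proof}
We may take $M=N=M_2(L^\infty(\mu))$ and $\theta=\mathrm{id}$. Let $q$ be a projection of rank one almost everywhere and $t$ a central effect. Since $[0,tq]\subset Zq$, the relation $tq\sim a$ means that $t\le F_a(q)$ almost everywhere. For such a projection $f$, an effect $b\in Zf+Zf^\perp$ has coordinates $X_b,Y_b$ given by \eqref{E:XY} on the set where it is not scalar. Letting $c$ tend to $0$ and to $1$ in \eqref{E:XY}, we see that for two such effects
\begin{equation}\label{E:mono}
b\preceq b'\implies X_{b'}\le X_b\ \text{ and }\ Y_{b'}\le Y_b\quad\text{a.e. on }s(b).
\end{equation}

Fix a constant projection $p\in\P_2$. By Lemmas~\ref{L:proj} and~\ref{L:center}, $\phi(p)\approx f$ for a projection $f$ of rank one almost everywhere. For $0<r<1$ we have $\phi(rp)=\alpha f+\beta f^\perp$ with central $\alpha,\beta$. By the same lemmas, this is almost nowhere a scalar or a projection. We claim that exactly one of its coordinates $X,Y$ vanishes at almost every point.

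Otherwise $\epsilon\le\alpha,\beta\le1-\epsilon$ on some nonzero central projection $w$, with $\epsilon>0$. Put $b_1=(1-\epsilon)fw$ and $b_2=(1-\epsilon)f^\perp w$. The square $[\epsilon,1-\epsilon]^2$ lies in the convex hull of $(0,0)$, $(1,1)$, $(1-\epsilon,0)$, $(\epsilon,1)$. So central convexity gives $\phi(rp)w\preceq b_i\preceq fw$ for $i=1,2$. Choose $a_i\in\E(Mw)$ with $\phi(a_i)\approx b_i$. Then $rpw\preceq a_i\preceq pw$. By \eqref{E:mono}, applied with $p$ in place of $f$, we get $a_i\approx t_ip$ for central effects $t_i$. Hence $a_1w'$ and $a_2w'$ are $\preceq$-comparable for some nonzero central projection $w'\le w$. But $b_1w'$ and $b_2w'$ are not, again by \eqref{E:mono}. This proves the claim.

For $r<r'$ we have $\phi(rp)\preceq\phi(r'p)$, so by \eqref{E:mono} the vanishing coordinate does not depend on $r$. Let $g(p)$ equal $f$ where $Y=0$, and $f^\perp$ elsewhere. Then
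\[
\phi(\sigma(x)p)\approx\sigma(G_p(x))g(p)
\]
for some real measurable functions $G_p(x)$.

Take $\O$ as in Lemma~\ref{L:rigid} and a countable dense set $\Q\subset\O$. Coexistency and commutativity are preserved on every direct summand, and only countably many conditions are involved. Hence \eqref{E:rk1} shows that the hypotheses of Lemma~\ref{L:rigid} hold at almost every point $\omega$. The resulting maps $x\mapsto U_\omega xU_\omega^*$ on $H_2$ depend measurably on $\omega$, because $\Q$ spans $H_2$. They define a Jordan $*$-automorphism $J$ of $M$. Replacing $\phi$ by $J^{-1}\circ\phi$, we have $\phi(\sigma(x)p)\approx\sigma(x)p$ for $p\in\Q$ and $x\in\mathbb Q$.

It follows that $F_{\phi(a)}=F_a$ on $\Q$ almost everywhere, for every effect $a$. If $a$ and $a^\perp$ are invertible, then Lemma~\ref{L:F}(i) and $s(\phi(a))=s(a)$ give $\phi(a)\approx a$. For arbitrary $b$, the sets $b^\sim$ and $\phi(b)^\sim$ therefore contain the same effects $a$ of this kind. Such effects are dense in both sets, which are convex and contain $1/2$. So $\phi(b)\approx b$.
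\end{proof}

In the remaining types we must choose consistently between a projection and its complement.

\begin{lemma}\label{L:Dye}
Let $M,N$ have no summands of type {\rm I}$_1$ or {\rm I}$_2$, and let $\phi:\E(M)\to\E(N)$ be an equivalence. Then there is a Jordan $*$-isomorphism $J:M\to N$ such that $\phi(e)\approx J(e)$ for every projection $e$.
\end{lemma}

\begin{proof}
For a projection $e$ put $\A_e=eMe+Ze^\perp$, and use the same notation in $N$. The relative commutant of $\A_e$ is $\A_{e^\perp}$. We first note that
\begin{equation}\label{E:incl}
\A_e\subset\A_{e'}\implies ew=e'^\perp w,\quad\text{where }w=z(ee'^\perp).
\end{equation}
Indeed, $e\in\A_{e'}$ shows that $e$ commutes with $e'$ and that $ee'^\perp=we'^\perp$. As $e'$ commutes with $eMe$, the projection $ee'^\perp$ is central in $eMe$, and so it also equals $we$.

If $\A_e=\A_{e'}$, then \eqref{E:incl} gives $\A_ew=\A_{e^\perp}w$. So $ew$ and $e^\perp w$ are abelian, and $w=0$ by our assumption on the type. Thus $e\le e'$, and by symmetry $e=e'$. Hence $\A_e$ determines $e$.

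We next show that $\phi$ carries $\A_e$ onto $\A_{\hat f}$ for some projection $\hat f\approx\phi(e)$. Choose a projection $f\approx\phi(e)$. Then $\phi$ carries $M'=eMe\oplus e^\perp Me^\perp$ onto $N'=fNf\oplus f^\perp Nf^\perp$. Let $\theta'$ be the Boolean isomorphism which Lemma~\ref{L:center} assigns to this restriction. Write $s'$ for the function $s$ computed in $M'$ or $N'$, and put $m=z_{M'}$, $m'=z_{N'}$.

For a central projection $z\in M$, choose $a=az\in\E(M')$ with $s'(a)=zm$. Then $s(\phi(a))\le\theta(z)$, so $\theta'(zm)=s'(\phi(a))\le\theta(z)m'$. Applying this to $z^\perp$ as well, we get $\theta'(zm)=\theta(z)m'$.

Put $h=\theta'(em)$ and $k=\theta'(e^\perp m)$, so that $h+k=m'$. An effect $a\in M'$ lies in $\A_e$ if and only if $s'(a)\le em$. So $\phi$ carries $\A_e$ onto
\[
\B=hNh+Zf+Zf^\perp.
\]
The central projections of $M'$ below $em$ are the $zem$ with $z$ central in $M$. Hence those of $N'$ below $h$ are the $wh$ with $w$ central in $N$. In particular $hf=wh$ and $hf^\perp=w^\perp h$ for some such $w$. It follows that $h=fw_1+f^\perp w_2$ with orthogonal central projections $w_1,w_2\in N$. The same is true of $k$. Also $z(h)\vee z(k)=z(m')=1$, by the assumption on the type. Put
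\[
\hat f=h+z(h)^\perp k^\perp.
\]
This projection equals $f$ on one summand of $N$ and $f^\perp$ on the complementary one, so $\hat f\approx f$. On $z(h)$ we clearly have $\B=\A_{\hat f}$. On $z(h)^\perp$ we have $k=m'$, so $\hat f$ is abelian there and both algebras equal $Zf+Zf^\perp$. Thus $\B=\A_{\hat f}$.

Define $J(e)=\hat f$. Using an inverse equivalence, we see that $J$ is a bijection between the projection lattices. Taking relative commutants gives $J(e^\perp)=J(e)^\perp$. The effects of $\A_{ez}$ are the effects $a\in\A_e$ with $s(a)\le z$, so $J(ez)=J(e)\theta(z)$ for central projections $z$.

Let $e\le e'$. Then $\A_e\subset\A_{e'}$, and so $\A_{J(e)}\subset\A_{J(e')}$. Put $w=z(J(e)J(e')^\perp)$ and $z=\theta^{-1}(w)$. By \eqref{E:incl}, $J(ez)=J(e'^\perp z)$. Hence $ez=e'^\perp z$, which forces $ez=0$. So $J(e)w=0$ and $w=0$, that is, $J(e)\le J(e')$. The same holds for $J^{-1}$.

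Thus $J$ is an orthoisomorphism of the projection lattices. By Dye's theorem \cite{Dye}, such a map extends to a Jordan $*$-isomorphism when there is no summand of type I$_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:vN}]
A Jordan $*$-isomorphism is a unital linear order isomorphism, so the condition is sufficient. Let now $\phi$ be an equivalence. By Lemmas~\ref{L:center}, \ref{L:I2} and~\ref{L:Dye}, we may assume that $M=N$ has no summand of type I$_1$ or I$_2$ and that $\phi(p)\approx p$ for every projection $p$. Then $a$ and $\phi(a)$ have the same commutant in $M$. We have to prove that $\phi(a)\approx a$.

Let $e_1,e_2$ be nonzero, orthogonal, equivalent projections with sum $e$. Fix matrix units $e_{ij}$ with $e_{ii}=e_i$, and let $\B=\sum Ze_{ij}$, an algebra of type I$_2$. Let $\mathcal D$ be any maximal abelian subalgebra of $e^\perp Me^\perp$. The algebra $\mathcal C=\B\oplus\mathcal D$ is a relative commutant in $M$, so $\phi$ carries it onto itself. It is the range of a conditional expectation, because abelian von Neumann algebras are injective. By Lemmas~\ref{L:center} and~\ref{L:I2}, there is a Jordan $*$-automorphism $K$ of $\B$ with
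\[
\phi(a)e\approx K(ae)\ \text{ in }\B\qquad(a\in\E(\mathcal C)).
\]
Since $K(p)\approx p$ for all projections $p\in\B$, the map $K$ fixes the center of $\B$. So it acts on the traceless Hermitian matrices by a measurable field of orthogonal maps of $\mathbb R^3$. Almost all of these fix a dense set of lines, and hence equal $\pm1$. Thus $K$ is the identity on one summand of $\B$ and interchanges $e_1$ with $e_2$ on the complementary summand.

Suppose there is a third projection $e_3$, equivalent to $e_1$ and orthogonal to $e$. We claim that then no interchange occurs, provided $e_3\in\mathcal D$. Take $a=t_1e_1+t_2e_2+t_3e_3$ with distinct $t_i\in(0,1/2)$. Then $\phi(a)e_1=\gamma e_1$ with $\gamma\in Z$. On a summand where the interchange occurs, $\gamma e_1$ has spectrum in $\{t_2,1-t_2\}$. But the preceding paragraph, applied to the pair $e_1,e_3$, shows that its spectrum lies in $\{t_1,t_3,1-t_1,1-t_3\}$. These sets are disjoint, and the claim follows.

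Now let $q$ be a projection and $0<r\le1$. Then $\phi(rq)=\alpha q+\beta q^\perp$ with central $\alpha,\beta$. Let $w\le s(q)$ be a nonzero central projection. One of $qw$, $q^\perp w$ is not abelian, and both have central support $w$. Hence there are nonzero, mutually orthogonal, equivalent projections $e_1\le qw$, $e_2\le q^\perp w$ and $e_3$, where $e_3\le q$ or $e_3\le q^\perp$. Choose $\mathcal D$ to contain $e_3$ and $qe^\perp$. Then $rq\in\mathcal C$ and $K$ is the identity, so $\alpha e_1+\beta e_2\approx re_1$ in $\B$. By Lemma~\ref{L:twins}, $\phi(rq)z\approx rqz$ for the nonzero central projection $z=z(e_1)\le w$. By exhaustion this holds for $z=s(q)$. On $s(q)^\perp$ both effects are central, so $\phi(rq)\approx rq$.

Consequently, for every effect $a$,
\[
rq\sim a\iff\phi(rq)\sim\phi(a)\iff rq\sim\phi(a).
\]
Lemma~\ref{L:twins} gives $\phi(a)\approx a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:order}]
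By Theorem~\ref{T:vN} we may assume that $M=N$ and $\phi(a)\approx a$ for all $a$. Being an order automorphism, $\phi$ preserves suprema and infima of monotone nets.

Let $s(a)=1$. For $0<t\le1$ we have $\phi(ta)=taw_t^\perp+(1-ta)w_t$ with central projections $w_t$. If $t<1$, then $\phi(ta)\le\phi(a)$ gives $aw_tw_1=0$, and so $w_tw_1=0$. Multiplying $\phi(a)=\sup_{t<1}\phi(ta)$ by $w_1$, we get $a^\perp w_1=aw_1$. Hence $w_1=0$ and $\phi(a)=a$.

Fix a projection $f$ with $s(f)=1$. If $\|a\|<1$, then $a$ is the infimum of the effects $b=a+\epsilon s(a)^\perp f$ for small $\epsilon>0$, and these satisfy $s(b)=1$. So $\phi(a)=a$. Finally, every effect $a$ is the supremum of the $ta$ with $t<1$.
\end{proof}

The proof of Theorem~\ref{T:matrix} needs some geometry. Put $d=n^2$. Interiors and boundaries are taken in $H_n$. If $m_0,m_1$ are the multiplicities of $0$ and $1$ as eigenvalues of $a$, then \eqref{E:sim} gives, as observed in \cite{MS},
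\begin{equation}\label{E:dim}
\dim a^\sim=n^2-2m_0m_1.
\end{equation}
By \eqref{E:sim}, the compact convex set $a^\sim$ depends continuously on $a$ in the Hausdorff metric. So the relation $\sim$ is closed, and
\begin{equation}\label{E:stable}
x\in\inte a^\sim\implies x'\in\inte a'^\sim\ \text{ for all }(a',x')\text{ near }(a,x).
\end{equation}
If $a^\sim$ has interior points, then $1/2$ is one of them, by symmetry. By the Tarski--Seidenberg theorem the relation $\sim$ is semialgebraic. We use the dimension theory of semialgebraic sets as in \cite{BCR}.

Let $V$ be the set of non-scalar elements of $\E_n^\circ$. For $a\in V$ put
\[
S(a)=\partial(a^\sim)\cap\E_n^\circ.
\]
This is a nonempty semialgebraic topological hypersurface contained in $V$, and its smooth points are dense in it. By \eqref{E:stable}, $x\in S(a)$ if and only if $a\in S(x)$. If an open ball in $\E_n^\circ$ meets $S(a)$, then it contains points inside and outside $a^\sim$, and so it meets $S(a')$ for all $a'$ near $a$. We refer to the last fact as the \emph{persistence} of $S$.

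\begin{lemma}\label{L:hyper}
If $y,y'\in V$ and $y'\notin\{y,y^\perp\}$, then $\dim(S(y)\cap S(y'))\le d-2$.
\end{lemma}

\begin{proof}
By \eqref{E:sim}, the support function of $y^\sim$ is
\[
h_y(\rho)=\tr\bigl(y^{1/2}\rho y^{1/2}\bigr)_++\tr\bigl((y^\perp)^{1/2}\rho(y^\perp)^{1/2}\bigr)_+.
\]
If $\rho$ has rank $k$, any two points of $y^\sim$ which maximize $x\mapsto\tr\rho x$ differ by a Hermitian matrix with range in $\ker\rho$. So the face exposed by $\rho$ has dimension at most $(n-k)^2$.

Suppose that $S(y)\cap S(y')$ contains a smooth semialgebraic hypersurface $T$. At $x\in T$ the two convex bodies have the same outer normal $\rho$, since both contain $1/2$ as an interior point. So $h_y(\rho)=h_{y'}(\rho)=\tr\rho x$. The matrix $\rho$ is indefinite, because $x\in\E_n^\circ$. The faces exposed by these normals cover $T$. Hence, for some signature $(k_+,k_-)$ with $k_\pm\ge1$ and $k=k_++k_-$, the cone of normals of this signature has dimension at least $d-(n-k)^2$.

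This is the dimension of the connected analytic manifold of all Hermitian matrices of signature $(k_+,k_-)$. Both $h_y$ and $h_{y'}$ are analytic on that manifold, so they agree on it. By continuity they agree at $\rho=\xi\xi^*-\epsilon\eta\eta^*$ for orthonormal $\xi,\eta$ and $\epsilon>0$. With $m=\la y\xi,\xi\ra$ we have
\[
h_y(\rho)=1-\epsilon\,\frac{|\la y\xi,\eta\ra|^2}{m(1-m)}+O(\epsilon^2),
\]
and the coefficient of $\epsilon$ must be the same for $y'$. Lemma~\ref{L:affine}(i) gives $y'=\alpha y+\beta$ with $\alpha\ne0$. Then $\alpha^2m(1-m)=(\alpha m+\beta)(1-\alpha m-\beta)$ for all $m$ in an interval. Comparing the roots, we obtain $y'\in\{y,y^\perp\}$.
\end{proof}

From now on $\phi:\E_n\to\E_n$ is an arbitrary map preserving coexistency. Note that $\phi(a)\approx\phi(b)$ implies $a\approx b$, and that $\phi(a)$ can be scalar only if $a$ is. Let $C(a)$ be the fiber over $a$ of the closure of the graph of $\phi$. It is compact and contains $\phi(a)$. For $y\in C(a)$, \eqref{E:stable} and the closedness of $\sim$ give
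\begin{equation}\label{E:cluster}
\begin{split}
x\in\inte a^\sim\text{ or }a\in\inte x^\sim&\implies\phi(x)\in y^\sim,\\
x\not\sim a&\implies\phi(x)\notin\inte y^\sim.
\end{split}
\end{equation}

\begin{lemma}\label{L:count}
Let $R\subset H_n$ be semialgebraic.
\begin{itemize}
\item[(i)] If $T\subset V$ is a smooth submanifold with $\dim T>\dim R$, then $T\cap\phi^{-1}(R)$ is nowhere dense in $T$.
\item[(ii)] If $\dim R<d$, then $\{a\in V:C(a)\cap R\ne\emptyset\}$ has empty interior.
\end{itemize}
\end{lemma}

\begin{proof}
On a fixed real algebraic set of dimension $j$, any $m$ polynomials of bounded degree realize $O(m^j)$ sign patterns \cite{BPR}. Since $\sim$ is semialgebraic, it follows that for any $m$ effects $t_1,\dots,t_m$ there are only $O(m^{\dim R})$ different sets $\{i:y\sim t_i\}$ with $y\in R\cap\E_n$.

(i) Let $k=\dim T$, and suppose that $\phi^{-1}(R)$ is dense in an open piece of $T$. By Lemma~\ref{L:F}(ii), there are $q_1,\dots,q_k\in\P_n$ such that $a\mapsto(F_a(q_i))_i$ maps a smaller piece diffeomorphically onto an open cube in $(0,1)^k$. Cut each edge of the cube at $m$ points $r_{ij}$. Choose a point $a_\nu\in\phi^{-1}(R)$ in each of the $(m+1)^k$ open cells. These points are distinguished from each other by their coexistency with the $km$ effects $t=r_{ij}q_i$. So the points $\phi(a_\nu)\in R$ are distinguished by the $km$ effects $\phi(t)$. For large $m$ this contradicts the bound above.

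(ii) Suppose the set has interior. Repeat the construction there with $k=d$, and choose $y_\nu\in C(a_\nu)\cap R$. For each $\nu$ and $t$, either $a_\nu\in\inte t^\sim$ or $a_\nu\not\sim t$. Both conditions survive a small change of $t$. By (i), we can replace each $t$ by a nearby $t'\in V$ such that $\phi(t')$ lies in none of the sets $\partial(y_\nu^\sim)$. By \eqref{E:cluster}, $y_\nu\sim\phi(t')$ if and only if $a_\nu\sim t$. This gives the same contradiction.
\end{proof}

\begin{lemma}\label{L:cont}
There is an open ball $W\subset V$ on which, after replacing some values $\phi(a)$ by $\phi(a)^\perp$, the map $\phi$ is continuous.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:count}(ii), the open set $\Omega=\{a\in V:C(a)\subset V\}$ is dense in $\E_n$. By persistence and the symmetry of $S$, the set
\[
\Omega_1=\{a\in\Omega:S(a)\cap\Omega\ne\emptyset\}
\]
is open and nonempty, and $S(a)\cap\Omega\subset\Omega_1$ for $a\in\Omega$. Put
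\begin{align*}
L_k&=\{(y,y')\in\E_n\times\E_n:\|y-y'\|\ge1/k,\ \|y^\perp-y'\|\ge1/k\},\\
D_k&=\{a\in\Omega:C(a)\times C(a)\text{ meets }L_k\},
\end{align*}
and $D=\bigcup_k D_k$. Each $D_k$ is closed in $\Omega$. For $a\in\Omega\setminus D$ we have $C(a)\subset\{\phi(a),\phi(a)^\perp\}$. So it is enough to prove that $D\cap\Omega_1=\emptyset$.

\emph{Step 1. No $D_k$ contains a nonempty open subset of $\Omega_1$.}
Suppose one does. For closed $L\subset L_k$, the set of all $a$ such that $C(a)\times C(a)$ meets $L$ is closed. If finitely many closed sets cover a ball, one of them contains a smaller ball. Covering repeatedly by small closed sets, we therefore find nested closed sets $L^j\subset L_k$ and open balls $B_j\subset\Omega_1$ with the following properties: $\overline{B_{j+1}}\subset B_j$, the diameters of $L^j$ and $B_j$ tend to $0$, and $C(b)\times C(b)$ meets $L^j$ for every $b\in B_j$.

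Let $a$ be the common point of the $B_j$, and $(y,y')$ that of the $L^j$. Then $y,y'\in C(a)\subset V$. Let $x\in S(a)\cap\Omega$. Since $a\in S(x)$, each $B_j$ contains a point of $\inte x^\sim$ and a point outside $x^\sim$. Apply \eqref{E:cluster} to these points and let $j\to\infty$, using \eqref{E:stable}. We obtain $\phi(x)\in S(y)\cap S(y')$. So $\phi$ maps the nonempty hypersurface $S(a)\cap\Omega$ into $S(y)\cap S(y')$. This contradicts Lemmas~\ref{L:hyper} and~\ref{L:count}(i).

\emph{Step 2. If $a\in D\cap\Omega_1$, then $\emptyset\ne S(a)\cap B\subset D_k$ for some $k$ and some ball $B\subset\Omega$ from a fixed countable base.}
Take $y,y'\in C(a)$ with $y'\notin\{y,y^\perp\}$. Let $x\in(S(a)\cap\Omega)\setminus D$. We can approach $x$ both from $\inte a^\sim$ and from outside $a^\sim$, and $C(x)\subset\{\phi(x),\phi(x)^\perp\}$. So \eqref{E:cluster} gives $\phi(x)\in S(y)\cap S(y')$. By Lemmas~\ref{L:hyper} and~\ref{L:count}(i), such points $x$ are nowhere dense in $S(a)\cap\Omega$. Baire's theorem gives the assertion.

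\emph{Step 3.}
Suppose that $D\cap\Omega_1\ne\emptyset$. By Step 2 this set contains a nonempty open piece $T$ of some $S(a)$. Apply Step 2 to every $x\in T$. By Baire's theorem, one pair $(k,B)$ works for a dense subset of some connected open piece $T'\subset T$. By persistence and the closedness of $D_k$, we have $S(x)\cap B\subset D_k$ for all $x\in T'$.

Choose $x_0\in T'$ with $S(x_0)\cap B\ne\emptyset$, and $x_1\in T'\setminus\{x_0,x_0^\perp\}$. By Lemma~\ref{L:hyper}, the convex bodies $x_0^\sim$ and $x_1^\sim$ differ inside $B$. So some nonempty open set $B'\subset B$ lies in one of them and is disjoint from the other. For $b\in B'$, the connected set $T'$ meets both $b^\sim$ and its complement. It therefore contains a point $x\in S(b)$. Then $b\in\Omega_1$ and $b\in S(x)\cap B\subset D_k$. Thus $B'\subset D_k\cap\Omega_1$, contrary to Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:matrix}]
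The converse is clear. Let $\phi$ preserve coexistency and take $W$ from Lemma~\ref{L:cont}. We shrink $W$ so that it contains no pair $a,a^\perp$. Then $\phi$ is injective on $W$, and by invariance of domain it maps $W$ homeomorphically onto an open set. Shrinking once more, we may assume that all elements of $W$ and of $\phi(W)$ have simple spectrum. For every effect $a$, the map $\phi$ takes $a^\sim\cap W$ homeomorphically onto $\phi(a)^\sim\cap\phi(W)$. Hence
\begin{equation}\label{E:eqdim}
\dim\phi(a)^\sim=\dim a^\sim\qquad\text{if }a^\sim\cap W\ne\emptyset.
\end{equation}

\emph{Projections.}
Call a projection balanced if its rank is $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. By \eqref{E:dim}, these are exactly the effects $a$ for which $\dim a^\sim$ is least. Let $b\in W$. By \eqref{E:eqdim}, $\phi$ sends balanced spectral projections of $b$ to balanced spectral projections of $\phi(b)$. Choose one projection from each complementary pair for $b$. Their images lie in different complementary pairs, and so, by counting, they represent all the pairs for $\phi(b)$. The two families generate the same unital algebras as $b$ and $\phi(b)$, respectively. We conclude that
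\begin{equation}\label{E:comm}
ab=ba\iff\phi(a)\phi(b)=\phi(b)\phi(a)\qquad(a\in\E_n,\ b\in W).
\end{equation}

Let $p\in\P_n$ commute with some element of $W$; such $p$ form an open set. By \eqref{E:comm}, $\phi(p)$ commutes with $\phi(p)^\sim\cap\phi(W)$. Hence it commutes with the span of $\phi(p)^\sim$, and so it is a scalar on its range. By \eqref{E:eqdim} its multiplicities satisfy $m_0m_1=n-1$. So $\phi(p)$ is a projection of rank $1$ or $n-1$.

Put $T_p=\E_n\cap\spn\{p,p^\perp\}$. For $a\in T_p$, the effect $\phi(a)$ commutes with $\phi(p)^\sim\cap\phi(W)$, again by \eqref{E:comm}. That set spans the Hermitian part of the commutant of $\phi(p)$. Thus $\phi(T_p)\subset T_{\phi(p)}$.

Suppose that $p_j\to p$ in $\P_n$ and $\phi(p_j)\to y$. Write $p_j=u_jpu_j^*$ with unitaries $u_j\to1$. For $b\in p^\sim\cap W$ we have $\phi(u_jbu_j^*)\sim\phi(p_j)$, and so $\phi(b)\sim y$. As $y$ is a nontrivial projection, it follows that $y\in\{\phi(p),\phi(p)^\perp\}$. Hence there are a small connected open set $\O\subset\P_n$ and a continuous injection $g:\O\to\P_n$ such that $\phi(p)\approx g(p)$ and every $p\in\O$ commutes with an element of $W$. We may assume that neither $\O$ nor $g(\O)$ has two orthogonal members.

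\emph{Rank-one effects.}
Let $p\in\O$ and $r,r'\in(0,1)$ with $r+r'>1$. The effect $w=\phi(rp)\in T_{g(p)}$ is not scalar, and by \eqref{E:eqdim} it is not a projection. Let $p_j\to p$ with $p_j\ne p$. By \eqref{E:rk1}, $w\not\sim\phi(r'p_j)$ for large $j$. Pass to a subsequence along which $\phi(r'p_j)\to y\in T_{g(p)}$. By \eqref{E:stable}, $w\notin\inte y^\sim$.

By \eqref{E:cluster}, $y^\sim$ contains the nonempty open set $\phi(W\cap\inte(r'p)^\sim)$. So $1/2\in\inte y^\sim$. Since $T_{g(p)}\subset y^\sim$, convexity gives $T_{g(p)}\cap\E_n^\circ\subset\inte y^\sim$. Thus $w\notin\E_n^\circ$, and therefore
\[
\phi(rp)\approx tg(p)\qquad\text{or}\qquad\phi(rp)\approx tg(p)^\perp
\]
for some $t\in(0,1)$. We say accordingly that $(p,r)$ is of the first or of the second kind.

In the argument above, the pairs $(p_j,r')$ cannot all be of the kind opposite to that of $(p,r)$. Indeed, their coefficients $t_j$ stay away from $1$, because $y^\sim$ has interior points. Also $\tr g(p)g(p_j)\to1$. So the last line of \eqref{E:rk1} would give $w\sim\phi(r'p_j)$ for large $j$. Hence $(p',r')$ is of the same kind as $(p,r)$ for all $p'\ne p$ near $p$. Taking $r=r'>1/2$, we see that for such $r$ the kind is constant on $\O$. Taking $r'>\max\{1/2,1-r\}$, we then see that all pairs are of the same kind.

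For either kind, \eqref{E:rk1} allows us to apply Lemma~\ref{L:rigid} with $\Q=\O$. After composing $\phi$ with a unitary or antiunitary conjugation, we have $g(p)=p$, and one of the formulas
\[
\phi(rp)\approx rp,\qquad\phi(rp)\approx rp^\perp
\]
holds for all $p\in\O$ and $r\in\sigma(\mathbb Q)$. If $n=2$, the map $p\mapsto p^\perp$ is an antiunitary conjugation, so we may assume the first formula.

Suppose that $n\ge3$ and that the second formula holds. Let $q_1,\dots,q_n$ be the rank-one spectral projections of an element of $W$, with $q_1\in\O$. For $j\ge2$, the nontrivial projection $\phi(q_j)$ commutes with all $p\in\O$ orthogonal to $q_j$. These span $q_j^\perp H_nq_j^\perp$, so $\phi(q_j)\approx q_j$. Take $a=\sum t_iq_i$ with distinct $t_i\in(0,1/2)$. Then $\phi(a)=\sum y_iq_i$ for some scalars $y_i$. Fix $j\in\{2,3\}$ and put $e=q_1+q_j$. For $p\in\O$ with $p\le e$ and $r\in\sigma(\mathbb Q)$, we have in the corner $eM_n(\mathbb C)e$
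\begin{align*}
rp\sim t_1q_1+t_jq_j&\iff r(e-p)\sim y_1q_1+y_jq_j\\
&\iff rp\sim y_jq_1+y_1q_j.
\end{align*}
By Lemma~\ref{L:F}(i), $y_1\in\{t_j,1-t_j\}$. This cannot hold for both values of $j$. So the first formula holds in every dimension.

\emph{Conclusion.}
We now have $F_{\phi(a)}=F_a$ on $\O$ for every effect $a$. By Lemma~\ref{L:F}(i), $\phi(a)\approx a$ for $a\in V$. For arbitrary $b\in\E_n$, the sets $b^\sim$ and $\phi(b)^\sim$ therefore have the same intersection with $V$. Both contain the scalars, so they have the same intersection with $\E_n^\circ$, and this intersection is dense in each of them. Thus $\phi(b)\approx b$, and Lemma~\ref{L:twins} completes the proof.
\end{proof}

\begin{remark}
The remaining hypotheses cannot be dropped. Mori and \v Semrl \cite{MS} constructed nonstandard continuous bijections of $\E_n$ which preserve coexistency in one direction only. The target in Theorem~\ref{T:matrix} cannot be enlarged: for any function $f:\E_n\to[0,1]$, the map $a\mapsto a\oplus f(a)$ from $\E_n$ to $\E_{n+1}$ preserves coexistency. The map $t\mapsto t^2$ on $[0,1]$ shows that abelian summands must be excluded from Theorem~\ref{T:order}. Our proof of Theorem~\ref{T:vN} relies on spectral projections and on the comparison of projections, and we do not know whether the theorem has an analogue for unital C$^*$-algebras.
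\end{remark}

\begin{thebibliography}{99}

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{On the Betti numbers of sign conditions}, Proc. Amer. Math. Soc. \textbf{133} (2005), 965--974.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BG} P. Busch and S. P. Gudder, \emph{Effects as functions on projective Hilbert space}, Lett. Math. Phys. \textbf{47} (1999), 329--337.

\bibitem{DH} A. D\"oring and J. Harding, \emph{Abelian subalgebras and the Jordan structure of a von Neumann algebra}, arXiv:1009.4945.

\bibitem{Dye} H. A. Dye, \emph{On the geometry of projections in certain operator algebras}, Ann. of Math. \textbf{61} (1955), 73--89.

\bibitem{GS} G. P. Geh\'er and P. \v Semrl, \emph{Coexistency on Hilbert space effect algebras and a characterisation of its symmetry transformations}, Comm. Math. Phys. \textbf{379} (2020), 1077--1112; arXiv:2008.08559.

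\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the Theory of Operator Algebras}, Vols. I and II, Academic Press, 1983 and 1986.

\bibitem{Ludwig} G. Ludwig, \emph{Foundations of Quantum Mechanics}, Vol. I, Springer, 1983.

\bibitem{Molnar} L. Moln\'ar, \emph{Characterizations of the automorphisms of Hilbert space effect algebras}, Comm. Math. Phys. \textbf{223} (2001), 437--450; arXiv:math/0108055.

\bibitem{Mori} M. Mori, \emph{Order isomorphisms of operator intervals in von Neumann algebras}, arXiv:1811.01647.

\bibitem{MS} M. Mori and P. \v Semrl, \emph{Continuous coexistency preservers on effect algebras}, arXiv:1911.09490.

\bibitem{MS2} M. Mori and P. \v Semrl, \emph{Loewner's theorem for maps on operator domains}, arXiv:2006.04488.

\end{thebibliography}

\end{document}
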